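\documentclass[1p]{elsarticle}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}
\newcommand{\R}{{\rm\bf R}}
\newcommand{\tV}{{\tilde V}}
\newcommand{\hV}{{\hat V}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\one}{{\mathbf 1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\begin{frontmatter}
\title{{\bf Robust Lyapunov Functions for Reaction Networks:\\ Converse Theorems, Convergence and Undecidability}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A robust Lyapunov function of a chemical reaction network is one that is valid for all monotone kinetics. Al-Radhawi and Angeli identified these functions with the common Lyapunov functions of a family of rank-one linear systems. We study when they exist and what they imply, for networks with a positive flux. For a conservative network, a continuous robust Lyapunov function exists if and only if no product of certain projections has spectral radius larger than one, and it can then be taken to be a norm. Conservative or not, a network with such a function has no critical siphons, and every bounded solution in a proper stoichiometric class converges exponentially to a positive equilibrium. No LaSalle, nondegeneracy or analyticity condition is needed. Finally, we prove that the existence of a robust Lyapunov function is undecidable. As a consequence, some networks have a robust Lyapunov function but no piecewise linear, or even semialgebraic, one.
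\end{abstract}
\end{frontmatter}

\section{Introduction}
The reactions of a biochemical network are usually known far better than their rates. It is therefore useful to have stability certificates for Chemical Reaction Networks (CRNs) that depend on the stoichiometry alone. Piecewise linear certificates of this kind were developed in \cite{PWLR,BG14}. The main theorem of Al-Radhawi and Angeli \cite[Theorem 2]{AA} places them in a general framework: a function of the reaction rates is a Robust Lyapunov Function (RLF) exactly when it is a common Lyapunov function of finitely many rank-one linear systems. This is a test for a given candidate. It does not say which networks have an RLF, or how to find one. The convergence and persistence results of \cite{AA} also need further hypotheses.

Later work has made progress on these questions. For networks whose stoichiometry matrix has entries in $\{0,\pm1\}$, a polyhedral function exists exactly when a semigroup of integer matrices is finite, and no other functions are needed \cite{BG14,BDG}. Duvall \cite{Duvall} characterized the norms in which a general network is non-expansive, and gave a procedure that searches for one. Convergence has been derived from a polyhedral function when the Jacobian is nonsingular \cite{BG17,LEARN}, or when the kinetics are analytic \cite{JCB,DS}. Strict contraction on positive compact sets is proved in \cite{AAS} under a siphon condition and a connectivity condition. Weak contraction is proved in \cite{Duvall} for non-expansive networks with a strongly connected reaction graph.

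In this paper we strengthen the theorem of \cite{AA} in three ways. First, we show that any continuous RLF forces a spectral condition on a semigroup of projections, and that for conservative networks this condition is also sufficient (Theorem \ref{th.main}). Second, the spectral condition alone gives persistence and exponential convergence of bounded solutions, so the additional hypotheses above can be dropped (Theorems \ref{th.siphon} and \ref{th.conv}). Third, no algorithm decides whether a network has an RLF (Theorem \ref{th.undec}), and piecewise linear functions do not always suffice (Corollary \ref{cor.pwl}). Boundedness of products of general matrices is known to be undecidable \cite{BT}. That result does not cover CRNs, where every generator is a projection onto a hyperplane and the list of generators is dictated by the signs of the stoichiometry matrix.

Section 2 fixes the model, and Section 3 states the converse theorem. Section 4 derives the dynamical consequences, and Section 5 treats undecidability. The longer proofs are given in the Appendix.

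\paragraph*{Notation} We write $x\ge0$ and $x\gg0$ for entrywise nonnegativity and positivity, and $\bar{\mathbb R}_+^n$ for the closed orthant. The vectors $e_i$ form the standard basis, $\one$ has all entries equal to one, and $\|\cdot\|_2$ is the Euclidean norm. A maximum of vectors is taken entrywise. A family of linear maps on a space $U\neq\{0\}$ is \emph{irreducible} if its only common invariant subspaces are $\{0\}$ and $U$.

\section{Background on Chemical Reaction Networks}
\subsection{Stoichiometry}
A CRN consists of species $X_1,\dots,X_n$ and reactions
\[ \R_j:\quad \sum_i\alpha_{ij}X_i\longrightarrow\sum_i\beta_{ij}X_i,\qquad j=1,\dots,\nu, \]
with nonnegative integer coefficients. We call $X_i$ a \emph{reactant} of $\R_j$ if $\alpha_{ij}>0$. The stoichiometry matrix $\Gamma$ has entries $\gamma_{ij}=\beta_{ij}-\alpha_{ij}$, columns $\Gamma_j$ and rows $\gamma_i^T$. Its image is denoted by $\cS$. Null reactions and constant species are discarded, so $\Gamma$ has no zero column or row. We assume throughout:
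\begin{enumerate}
\item[\bf AS.] There is a positive flux, i.e.\ a vector $v\gg0$ with $\Gamma v=0$.
\item[\bf AC.] Reactants are consumed, i.e.\ $\alpha_{ij}>0$ implies $\gamma_{ij}<0$.
\end{enumerate}
AS is the standing assumption of \cite{AA}. AC is necessary for an RLF to exist (Remark \ref{rem.AC}).

A \emph{conservation law} is a nonzero $d\ge0$ with $d^T\Gamma=0$. The network is \emph{conservative} if it has a conservation law $d\gg0$. A nonempty set $F$ of species is a \emph{siphon} if every reaction that increases a species of $F$ has a reactant in $F$. A siphon is \emph{critical} if it contains the support of no conservation law.

\subsection{Kinetics}
A rate vector $R:\bar{\mathbb R}_+^n\to\bar{\mathbb R}_+^\nu$ is \emph{admissible} if:
\begin{enumerate}
\item[\bf AK1.] $R$ is continuously differentiable;
\item[\bf AK2.] $R_j(x)>0$ exactly when all reactants of $\R_j$ have positive concentration;
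\item[\bf AK3.] $R_j$ depends only on these reactants, and is nondecreasing in each;
\item[\bf AK4.] $\partial R_j/\partial x_i(x)>0$ when $X_i$ is a reactant of $\R_j$ and $x\gg0$.
\end{enumerate}
These are the assumptions of \cite{AA}, with the convention that inflows have positive rates.

\subsection{Dynamics}
The concentrations obey
\begin{equation}\label{e.ode} \dot x=\Gamma R(x). \end{equation}
Each \emph{stoichiometric class} $\mathscr C=(x_\circ+\cS)\cap\bar{\mathbb R}_+^n$ is forward invariant. A class is \emph{proper} if it contains a positive vector. The classes of a conservative network are compact.

\section{Robust Lyapunov Functions and Products of Projections}
\subsection{Robust Lyapunov Functions}
We consider both types of RLF treated in \cite{AA}.

\begin{definition}[Robust Lyapunov Functions]\label{def.rlf}
A \emph{rate RLF} is a continuous function $\tV:\bar{\mathbb R}_+^\nu\to\bar{\mathbb R}_+$, vanishing exactly where $\Gamma r=0$, such that $\tV(R(x(t)))$ is nonincreasing for every admissible $R$ and every solution of \eqref{e.ode}.

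A \emph{species RLF} is a continuous function $\hV:\cS\to\bar{\mathbb R}_+$, vanishing exactly at $0$, such that $\hV(x(t)-x_e)$ is nonincreasing for every admissible $R$, every equilibrium $x_e$ and every solution in the class of $x_e$.

A network with an RLF of either type is \emph{graphically stable}.
\end{definition}

In \cite{AA} the functions are required to be locally Lipschitz. All the RLFs constructed below are Lipschitz, so our results hold under either convention.

\subsection{The Projection Semigroup}
Let $\ell=(i,j)$ range over the $s$ pairs for which $X_i$ is a reactant of $\R_j$. The rank-one systems of \cite{AA} are $\dot z=A_\ell z$ on $\cS$ and $\dot r=\Gamma^\ell r$ on $\mathbb R^\nu$, where $A_\ell=\Gamma_je_i^T$ and $\Gamma^\ell=e_j\gamma_i^T$. The next lemma is the necessity part of \cite[Theorems 2 and 3]{AA}, extended to continuous functions. It does not use AC.

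\begin{lemma}\label{lem.test}
A rate RLF is nonincreasing along $\dot r=\Gamma^\ell r$ while $r\gg0$. A species RLF is nonincreasing along $\dot z=A_\ell z$ while $\one+z\gg0$.
\end{lemma}
\begin{proof}
Fix $r\gg0$ and $\ell=(i,j)$. Let $R^K_{j'}(x)$ be $r_{j'}$ times the product of the factors $(1+K)x_{i'}/(1+Kx_{i'})$ over the reactants $X_{i'}$ of $\R_{j'}$, except that the factor of the pair $\ell$ is replaced by $x_i$. These kinetics are admissible for $K>0$. As $K\to\infty$ they converge, uniformly on compact sets of positive vectors, to
\[ R^\infty(x)=r+r_j(x_i-1)e_j. \]
By continuous dependence of solutions, the monotonicity in Definition \ref{def.rlf} passes to positive solutions of $\dot x=\Gamma R^\infty(x)$.

Along the solution starting at $\one$ we have $R^\infty(x(t))=e^{tr_j\Gamma^\ell}r$. Thus $\tV(e^{t\Gamma^\ell}r)\le\tV(r)$ for small $t\ge0$. Since $r$ is arbitrary and $\tV$ is continuous, the first claim follows. For the second, take $r=v$. Then $\one$ is an equilibrium for every $K$, and the limit system is $\dot z=v_jA_\ell z$ with $z=x-\one$.
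\end{proof}

\begin{remark}\label{rem.AC}
Suppose that $\gamma_{ij}\ge0$ for some pair $\ell$. If $\gamma_i^Tr>0$, the trajectory of $\dot r=\Gamma^\ell r$ is the whole half-line from $r$ in the direction $e_j$. Letting $r\to v$ gives $\tV(v+e_j)=0$, which is impossible. In the same way a species RLF would vanish at small multiples of $\Gamma_j$. Hence AC excludes no graphically stable network.
\end{remark}

Under AC, define
\[ P_\ell=I+A_\ell/|\gamma_{ij}|\ \text{ on }\cS,\qquad Q_\ell=I+\Gamma^\ell/|\gamma_{ij}|\ \text{ on }\mathbb R^\nu. \]
The map $P_\ell$ projects along $\Gamma_j$ onto the hyperplane $z_i=0$, and $\Gamma Q_\ell=P_\ell\Gamma$. The trajectories of the rank-one systems run straight from $z$ towards $P_\ell z$, and from $r$ towards $Q_\ell r$. Lemma \ref{lem.test} therefore says:
\begin{enumerate}
\item[\bf (M)] $\tV$ is nonincreasing along each segment from $r$ to $Q_\ell r$, and $\hV$ along each segment from $z$ to $P_\ell z$, as long as $r\gg0$, respectively $\one+z\gg0$.
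\end{enumerate}
Let $\Pi$ be the set of all finite products of the $P_\ell$, including the identity.

If $x$ solves \eqref{e.ode}, then $z=\dot x$ solves
\begin{equation}\label{e.ldi} \dot z=\sum_\ell\rho_\ell(t)(P_\ell-I)z \end{equation}
with $\rho_\ell=|\gamma_{ij}|\,\partial R_j/\partial x_i(x)\ge0$. The difference $z=x-x'$ of two solutions in one class also solves \eqref{e.ldi}, with
\begin{equation}\label{e.rho} \rho_\ell=|\gamma_{ij}|\int_0^1\frac{\partial R_j}{\partial x_i}\big(x'+\tau(x-x')\big)\,d\tau\ge0. \end{equation}

\subsection{A Converse Theorem}
\begin{theorem}[Existence of an RLF]\label{th.main}
Consider the following statements.
\begin{enumerate}
\item[(i)] $\Pi$ is bounded.
\item[(ii)] There is a norm on $\cS$ in which \eqref{e.ode} is non-expansive on every class, for every admissible $R$.
\item[(iii)] There is a species RLF.
\item[(iv)] There is a rate RLF of the form $\hV(\Gamma r)$, with $\hV$ continuous on $\cS$.
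\item[(v)] There is a rate RLF.
\item[(vi)] No element of $\Pi$ has an eigenvalue of modulus larger than one.
\end{enumerate}
Then (i)$\Leftrightarrow$(ii)$\Leftrightarrow$(iii)$\Leftrightarrow$(iv)$\Rightarrow$(v)$\Rightarrow$(vi). If the network is conservative, all six statements are equivalent. When (i) holds, the norm $\|z\|_\Pi=\sup_{W\in\Pi}\|Wz\|_2$ can be used in (ii), (iii) and (iv).
\end{theorem}

\begin{remark}
The equivalence of (i) and (ii) is essentially in \cite{Duvall}, and in \cite{BG14} for entries in $\{0,\pm1\}$. The main additions are (v)$\Rightarrow$(vi) and the conservative case. A rate RLF need not be convex, homogeneous or invariant under translations by $\ker\Gamma$. For a conservative network it can nevertheless be replaced by $\|\Gamma r\|_\Pi$, which has all three properties.
\end{remark}

\section{Properties of Graphically Stable Networks}
The results of this section assume only (vi). They apply in particular to every graphically stable network.

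\subsection{Persistence}
In \cite[Section 5]{AA}, critical siphons are excluded in three special cases. In fact they never occur.

\begin{theorem}[Absence of Critical Siphons]\label{th.siphon}
If (vi) holds, the network has no critical siphon.
\end{theorem}

The proof combines the link between critical siphons and self-replication \cite{DG} with the extraction of an unstable autocatalytic core \cite{BLN,VS}.

\subsection{Exponential Stability}
\begin{theorem}[Convergence without a LaSalle Condition]\label{th.conv}
Assume (vi). Let $R$ be admissible and let $\mathscr C$ be a proper class.
\begin{enumerate}
\item Every bounded solution in $\mathscr C$ converges exponentially to a positive equilibrium.
\item If the network is conservative, then $\mathscr C$ contains exactly one equilibrium, and there are $C,c>0$ such that any two solutions in $\mathscr C$ satisfy
\[ \|x(t)-x'(t)\|_2\le Ce^{-ct}\|x(0)-x'(0)\|_2,\qquad t\ge0. \]
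\end{enumerate}
\end{theorem}

\begin{remark}
Initial conditions on the boundary of $\mathscr C$ are allowed. Boundedness cannot be dropped, as $\emptyset\to X\to\emptyset$ with a saturating outflow shows. Uniqueness can fail without conservation. The network $\emptyset\to X_1$, $\emptyset\to X_2$, $X_1+X_2\to\emptyset$ is non-expansive in the $\ell_1$-norm, and under mass action with equal inflows it has a curve of equilibria.
\end{remark}

\section{Undecidability and Piecewise Linear Functions}
\subsection{Undecidability}
A \emph{queue machine} has finitely many states, an alphabet $\{0,\dots,\mu-1\}$, an initial state and a nonempty initial queue. For each state $q$ and letter $d$ it has an instruction $\tau=(q,d)$, which is executed when the state is $q$ and the first letter of the queue is $d$. The instruction removes that letter, appends a fixed nonempty word and sets a fixed new state. Some instructions are \emph{marked}.

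Queue machines simulate Turing machines \cite{Minsky}, so it is undecidable whether a marked instruction is ever executed. Requiring nonempty words is harmless. One adds a dummy letter to every word, and lets the machine re-append that letter, without changing state, whenever it is read.

\begin{theorem}[Undecidability]\label{th.undec}
From any queue machine one can compute a CRN satisfying AS and AC with the following property. If no marked instruction is ever executed, then (i) holds. Otherwise (vi) fails. Consequently each of the statements (i)--(vi) is undecidable, and so is graphical stability.
\end{theorem}

The reduction passes through recurrences of the form
\begin{equation}\label{e.rec}
h_t=1\quad(t\le0),\qquad h_t=\max_{0\le\sigma\le m}\ \sum_{k=1}^{D}a^\sigma_kh_{t-k}\quad(t\ge1).
\end{equation}
Here the $a^\sigma_k$ are nonnegative rationals, $a^0=0$, and $|a^\sigma|:=\sum_ka_k^\sigma<1$ for all $\sigma$. By induction, $h$ is nonincreasing and decays geometrically. Put $H=\sum_{t\ge1}h_t$.

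Given \eqref{e.rec} and a rational $\kappa>0$, let $N=2D$ and consider the network
\begin{equation}\label{e.net}
\begin{gathered}
\emptyset\to Z,\qquad X\to Z,\qquad X+Z\to\emptyset,\qquad Z\to\sum_\sigma(1-|a^\sigma|)E_\sigma,\\
\sum_\sigma E_\sigma\to Y_1,\qquad Y_j\to Y_{j+1}+\sum_\sigma a^\sigma_{j/2}E_\sigma\quad(1\le j\le N).
\end{gathered}
\end{equation}
Here $Y_{N+1}$ stands for $\kappa X$, and $a^\sigma_{j/2}=0$ for odd $j$. Multiplying all coefficients by a common denominator makes them integers and does not change $\Pi$.

\begin{proposition}\label{p.net}
The network \eqref{e.net} satisfies AS and AC. If $\kappa(1+2H)\le1$, it satisfies (i). Otherwise it violates (vi).
\end{proposition}

\begin{proposition}\label{p.rec}
From any queue machine one can compute a recurrence \eqref{e.rec} and a rational $H_0>0$ such that $H=H_0$ if no marked instruction is ever executed, and $H>H_0$ otherwise.
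\end{proposition}

Theorem \ref{th.undec} follows from these propositions, with $\kappa=1/(1+2H_0)$, and from Theorem \ref{th.main}.

\begin{remark}
Three ingredients of Proposition \ref{p.rec} are borrowed. They are the coding of words by numbers with widely spaced digits \cite{SS}, the removal of negative coefficients by a common offset \cite{Balaji}, and the use of the value of a reference strategy as a threshold \cite{PB}. The difficulty here is to know the threshold without running the machine. We resolve it by making the sum telescope.
\end{remark}

\subsection{Limits of Piecewise Linear Functions}
A function is \emph{semialgebraic} if its graph is defined by finitely many polynomial equations and inequalities. This includes all piecewise linear and piecewise polynomial functions with finitely many polyhedral pieces, and hence the functions of \cite{PWLR,BG14}.

\begin{corollary}[Piecewise Linear Functions Do Not Suffice]\label{cor.pwl}
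There is a CRN that satisfies (i)--(vi) but has no semialgebraic RLF of either type.
\end{corollary}
\begin{proof}
Enumerate the polynomial formulas with real parameters that could define the graph of $\tV$ or $\hV$. For a given network and formula, consider the following assertion: for some parameter values, the formula defines a continuous nonnegative function that has the zero set required in Definition \ref{def.rlf} and satisfies (M). This is a first-order sentence about the reals, so it is decidable \cite{Tarski}.

If a semialgebraic RLF exists, the assertion is true for some formula. If it is true for some formula, then (vi) holds, because the proofs of (iii)$\Rightarrow$(i) and (v)$\Rightarrow$(vi) use only these properties.

Suppose the corollary were false. Given a queue machine, run it while testing the formulas for its network one by one. By Theorem \ref{th.undec}, either a marked instruction is executed or some test succeeds, and not both. This would decide an undecidable problem.
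\end{proof}

\section{Conclusions}
Every RLF forces the spectral condition (vi), and this condition alone gives persistence and exponential convergence of bounded solutions. For conservative networks it is equivalent to graphical stability. In general, graphical stability cannot be decided, and no search among piecewise linear or polynomial candidates certifies all the networks that have it.

Two questions are left open. The networks \eqref{e.net} are not conservative, and we do not know whether graphical stability is decidable for conservative networks. We also do not know whether (v) implies (i) without conservation.

\section*{Appendix: Proofs}
We begin with three lemmas. Part (b) of the first is a uniform counterpart of the weak contraction theorem of \cite{Duvall}. The second is classical (see \cite{Jungers}), and we include its short proof.

\begin{lemma}\label{lem.avg}
Let $T_1,\dots,T_s$ be linear maps of norm at most one on a finite-dimensional normed space $U$. Let $\Phi$ be the transition matrix of $\dot z=\sum_\ell\rho_\ell(t)(T_\ell-I)z$, with continuous $\rho_\ell\ge0$.
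\begin{enumerate}
\item[(a)] $\|\Phi(t,t_0)\|\le1$ for $t\ge t_0$.
\item[(b)] Suppose that the $T_\ell$ are irreducible and not all equal to $I$. For $0<\varepsilon\le M$ there is $\eta<1$ such that $\|\Phi(t+1,t)\|\le\eta$ whenever $\varepsilon\le\rho_\ell\le M$ on $[t,t+1]$ for all $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a word $w=\ell_1\cdots\ell_k$, possibly empty, let $T_w=T_{\ell_k}\cdots T_{\ell_1}$. The Peano--Baker series gives $\Phi(t,t_0)=\sum_w\pi_wT_w$, where
\[ \pi_w=e^{-\int_{t_0}^t\sum_\ell\rho_\ell}\int_{t_0<t_1<\dots<t_k<t}\rho_{\ell_1}(t_1)\cdots\rho_{\ell_k}(t_k)\,dt_1\cdots dt_k. \]
These weights are nonnegative and sum to one, which proves (a).

In (b) we have $\pi_w\ge\theta_w:=e^{-sM}\varepsilon^k/k!$. With $\theta=\sum_w\theta_w$ and $\bar T=\sum_w\theta_wT_w$, it follows that $\|\Phi(t+1,t)\|\le\|\bar T\|+1-\theta$. It suffices to show that $\|\bar T\|<\theta$.

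Otherwise there are a unit vector $z$ and a functional $p$ of norm one with $p(T_wz)=1$ for every $w$. The span of the differences $T_wz-T_{w'}z$ is invariant and lies in $\ker p$, so it is zero. Then $z$ is fixed by every $T_\ell$. Irreducibility gives $U=\mathbb Rz$ and $T_\ell=I$ for all $\ell$, a contradiction.
\end{proof}

\begin{lemma}\label{lem.irr}
Let $T_1,\dots,T_s$ be irreducible on a finite-dimensional space $U$, and suppose that all their products have spectral radius at most one. Then the products are bounded, and there is a norm in which every $T_\ell$ has norm at most one.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the algebra spanned by the products, including $I$. Suppose that $A\in\mathcal A$ and $\operatorname{tr}(BA)=0$ for all $B\in\mathcal A$. Then all positive powers of $BA$ have zero trace, so $BA$ is nilpotent. If $Az\ne0$, irreducibility gives $B\in\mathcal A$ with $BAz=z$, which is impossible. Hence $A=0$.

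Choose products $W_1,\dots,W_k$ that span $\mathcal A$. The linear map $A\mapsto(\operatorname{tr}(W_iA))_i$ is injective on $\mathcal A$, and on products its entries are bounded by $\dim U$. So the products are bounded. The required norm is $\sup_w\|T_wz\|_2$.
\end{proof}

\begin{lemma}\label{lem.cons}
If the network is conservative, then $\cS$ is a direct sum of invariant subspaces, on each of which the $P_\ell$ are irreducible and not all equal to $I$.
\end{lemma}
\begin{proof}
Let $d\gg0$ be a conservation law. Draw an arc $X_i\to\R_j$ if $\gamma_{ij}<0$ and an arc $\R_j\to X_i$ if $\gamma_{ij}>0$, with weight $d_i|\gamma_{ij}|v_j$. Since $d^T\Gamma=0$ and $\Gamma v=0$, the incoming and outgoing weights agree at every vertex. Each connected component $\mathcal G$ is therefore strongly connected.

Let $\cS_{\mathcal G}$ be spanned by the $\Gamma_j$ with $\R_j\in\mathcal G$. These subspaces have disjoint supports, are invariant, and sum to $\cS$. Let $U\subset\cS_{\mathcal G}$ be a nonzero invariant subspace. Suppose that some $z\in U$ has $z_i\ne0$, and that $X_i\to\R_j$ is an arc. Then $P_{(i,j)}z-z$ is a nonzero multiple of $\Gamma_j$, so $\Gamma_j\in U$. In turn, $\Gamma_j$ has a nonzero entry at each successor of $\R_j$. Strong connectivity gives $U=\cS_{\mathcal G}$. Finally, $P_{(i,j)}\Gamma_j=0$, so the action is not trivial.
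\end{proof}

\paragraph*{Proof of Theorem \ref{th.main}}
(i)$\Rightarrow$(ii). Every $P_\ell$ has norm at most one in $\|\cdot\|_\Pi$. Apply Lemma \ref{lem.avg}(a) to \eqref{e.ldi} with the coefficients \eqref{e.rho}.

(ii)$\Rightarrow$(iii),(iv). The norm is a species RLF. Moreover, $\|x(t+h)-x(t)\|$ is nonincreasing in $t$. Dividing by $h$ and letting $h\to0^+$ shows that $\|\Gamma R(x(t))\|$ is nonincreasing.

(iii)$\Rightarrow$(i). Take a closed ball $B\subset\cS$ about $0$ on which $\one+z\gg0$, and let $c=\min_{\partial B}\hV>0$. The set $O=\{z\in B:\hV(z)<c\}$ is a bounded neighbourhood of $0$. By (M), the segment from $z\in O$ to $P_\ell z$ cannot reach $\partial B$, and it ends in $O$. Hence $WO\subset O$ for all $W\in\Pi$, and $\Pi$ is bounded.

(iv)$\Rightarrow$(i). Write $z\in\cS$ as $\Gamma r$. Since $Q_\ell v=v$, adding a multiple of $v$ to $r$ makes both $r$ and $Q_\ell r$ positive. So $\hV$ vanishes only at $0$ and, by (M), is nonincreasing from $z$ to $P_\ell z$. The previous argument applies.

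(iv)$\Rightarrow$(v) is immediate.

(v)$\Rightarrow$(vi). Suppose that $W\in\Pi$ has an eigenvalue $\lambda$ with $|\lambda|>1$. The corresponding product $\tilde W$ of the $Q_\ell$ satisfies $\Gamma\tilde W=W\Gamma$, so it has a complex eigenvector $u$ for $\lambda$. Since $\tilde W$ fixes $\ker\Gamma$ pointwise, $\Gamma u\ne0$. After multiplying $u$ by a scalar we may assume that $\Gamma\operatorname{Re}u\ne0$.

Put $r_k=v+\operatorname{Re}(\lambda^{-k}u)$. Then $\tilde Wr_{k+1}=r_k$ and $r_k\to v$. If $u$ is small enough, then for every $k\ge0$ the polygonal path from $r_{k+1}$ to $r_k$ traced by the factors of $\tilde W$ consists of positive vectors. By (M), $\tV(r_0)\le\tV(r_k)\to\tV(v)=0$. This contradicts $\Gamma r_0\ne0$.

For a conservative network, (vi)$\Rightarrow$(i) follows from Lemmas \ref{lem.cons} and \ref{lem.irr}. \hfill$\blacksquare$

\medskip
For the next two proofs, assume (vi) and choose a maximal chain of $\Pi$-invariant subspaces of $\cS$. In an adapted basis all the $P_\ell$ are block lower triangular, and each family of diagonal blocks is irreducible. By Lemma \ref{lem.irr}, Lemma \ref{lem.avg} applies to each such family. In particular, Lemma \ref{lem.avg}(a) with constant coefficients shows that
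\begin{equation}\label{e.nopos}
\text{no nonnegative combination of the $A_\ell$ has a positive eigenvalue.}
\end{equation}

\paragraph*{Proof of Theorem \ref{th.siphon}}
Call $(F,y)$ \emph{productive} if $F$ is a nonempty set of species, $y\ge0$, $(\Gamma y)_i>0$ for all $i\in F$, and every reaction in the support of $y$ has a reactant in $F$.

Let $F$ be a critical siphon. By Gordan's theorem of the alternative, there is $y$ with $(\Gamma y)_i>0$ for all $i\in F$. Adding a multiple of $v$ makes $y\ge0$. A reaction with no reactant in $F$ changes no species of $F$, so its entry of $y$ can be set to zero. Thus productive pairs exist.

Among all productive pairs choose one with $|F|$ minimal and, subject to this, with the support $J$ of $y$ minimal. Then $|F|\ge2$, since a single species would be consumed by every reaction in $J$. The columns of the submatrix $\Gamma_{FJ}$ are independent, for otherwise we could move $y$ along a kernel vector of $\Gamma_{FJ}$ until an entry vanished. So $|J|\le|F|$.

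For each $i\in F$, the pair $(F\setminus\{i\},y)$ is not productive. Hence some $j(i)\in J$ has $X_i$ as its only reactant in $F$. The map $i\mapsto j(i)$ is injective, and therefore a bijection onto $J$.

The matrix $M=(\gamma_{i,j(k)})_{i,k\in F}$ has nonnegative off-diagonal entries and maps a positive vector to a positive vector. By the Perron--Frobenius theorem, $Mu=\lambda u$ for some $\lambda>0$ and real $u\ne0$. The vector $z=\sum_ku_k\Gamma_{j(k)}\in\cS$ has $z_k=\lambda u_k$ for $k\in F$. So $z\ne0$ and $\sum_{k\in F}A_{(k,j(k))}z=\lambda z$, contradicting \eqref{e.nopos}. \hfill$\blacksquare$

\paragraph*{Proof of Theorem \ref{th.conv}}
1) We first show, as in \cite{ADS}, that every $\omega$-limit point $\bar x$ is positive. Let $F$ be the set of species absent at $\bar x$. The point $\bar x$ lies on a nonnegative solution defined for all real times, so $(\Gamma R(\bar x))_i=0$ for $i\in F$. The reactions that consume $X_i$ have zero rate at $\bar x$, and hence so do those that increase $X_i$. By AK2, the latter have a reactant in $F$.

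If $F$ is nonempty, it is therefore a siphon. By Theorem \ref{th.siphon} it contains the support of a conservation law $d$. Then $d^T\bar x=0$, whereas $d^Tx$ is a positive constant on the proper class $\mathscr C$. So $F$ is empty.

Thus $x(t)$ eventually stays in a compact set of positive vectors. By AK4, $z=\dot x$ then solves \eqref{e.ldi} with $0<\varepsilon\le\rho_\ell\le M$. Split $z$ into blocks $z^1,z^2,\dots$ according to the triangular form. Suppose that $z^1,\dots,z^{k-1}$ decay exponentially. Then $z^k$ solves the system of the $k$th diagonal block with an exponentially decaying input.

If the $k$th diagonal blocks are not all the identity, $z^k$ decays exponentially by Lemma \ref{lem.avg}(b). If they are all the identity, $\dot z^k$ equals the input, so $z^k$ converges exponentially to a constant. This constant is zero, because $z^k$ is the derivative of a bounded function. By induction $\dot x$ decays exponentially. Hence $x(t)$ converges exponentially, and its limit is a positive equilibrium.

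2) The class is compact, so by 1) it contains a positive equilibrium $x_e$. With $x'=x_e$, the coefficients \eqref{e.rho} are continuous and positive functions of $x\in\mathscr C$. They therefore lie between two positive constants. Apply Lemma \ref{lem.avg}(b) on each summand of Lemma \ref{lem.cons}. It shows that all solutions in $\mathscr C$ converge to $x_e$ exponentially, with uniform constants.

In particular $x_e$ is the only equilibrium, and after a common time $t_1$ all solutions lie in one compact set of positive vectors. From then on, the coefficients \eqref{e.rho} of any two solutions lie between two fixed positive constants. The estimate follows from Lemma \ref{lem.avg}(a) on $[0,t_1]$ and Lemma \ref{lem.avg}(b) afterwards. \hfill$\blacksquare$

\medskip
The projections of the network \eqref{e.net} will be seen to operate a shift register $y=(y_0,\dots,y_N)$ with two kinds of moves:
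\[ \text{write }\sigma:\quad y_0\leftarrow\sum_{k=1}^Da^\sigma_ky_{2k},\qquad\qquad\text{copy }j:\quad y_j\leftarrow y_{j-1}\quad(1\le j\le N). \]
Let $G(y)$ be the supremum of the total variation of $y_N$ over all finite sequences of moves starting from $y$. For any move $y\to y'$,
\begin{equation}\label{e.bell} G(y)\ge|y_N'-y_N|+G(y'). \end{equation}

\begin{lemma}\label{lem.reg}
$G(\one)=1+2H$, and $G$ is a norm on $\mathbb R^{N+1}$.
\end{lemma}
\begin{proof}
\emph{Lower bound.} Start from $\one$ and work in rounds. Each round is one write followed by the copies $N,N-1,\dots,1$ in that order. Just before round $k$, cell $j\ge1$ holds the value written in round $k-j$, or $1$ if $k\le j$. Write $0$ in odd rounds, and use a maximizing $\sigma$ in even rounds. By induction, round $2t$ writes $h_t$. So $y_N$ runs through $1,0,h_1,0,h_2,\dots$, and $G(\one)\ge1+2H$.

\emph{Upper bound.} Fix a finite sequence of moves from $\one$. Give the initial contents the label $0$, and give the value produced by the $n$th write the label $n$. Copies preserve labels. At all times the labels are nonincreasing from cell $0$ to cell $N$, and the label in a given cell never decreases.

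Let $0=n_0<n_1<\cdots$ be the labels that ever occupy cell $N$, and let $o_0=1,o_1,\dots$ be their values. Define the rank of a label by $\operatorname{rk}(n)=\#\{l:n_l<n\}$. We claim that
\[ \text{the value with label $n$ lies in }[0,h_t],\quad\text{where }t=\lceil\operatorname{rk}(n)/2\rceil. \]
This is clear for $n=0$, and we use induction on $n$. Consider the moment just after the $n$th write, and let $n'<n$ be the label in cell $2k$. A label $n_l$ with $n'<n_l<n$ has already been written but has not yet reached cell $N$. It must therefore still be in the register, in one of the cells $1,\dots,2k-1$. Counting $n'$ as well gives $\operatorname{rk}(n)-\operatorname{rk}(n')\le2k$. Since $h$ is nonincreasing, the induction hypothesis gives $0\le y_{2k}\le h_{t-k}$. As $t\ge1$, the claim follows from \eqref{e.rec}.

In particular $o_{2t-1},o_{2t}\in[0,h_t]$. The total increase of $y_N$ over the two steps $o_{2t-2}\to o_{2t-1}\to o_{2t}$ is thus at most $h_t$. So the total increase overall is at most $H$. Since $y_N$ starts at $1$ and stays nonnegative, its total decrease is at most $1+H$. Hence $G(\one)\le1+2H$.

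\emph{Norm.} The function $G$ is a supremum of seminorms. The nonzero vectors $(0,\dots,0,1,\dots,1)$, including $\one$, form a basis and are reachable from $\one$. By \eqref{e.bell}, $G$ is finite on them, and so it is finite everywhere. Finally $G(y)\ge|y_j|$ for each $j$, because we can copy $y_j$ to cell $N$ and then fill the register with zeros.
\end{proof}

\paragraph*{Proof of Proposition \ref{p.net}}
AC holds because no species appears on both sides of a reaction. Define a linear map $(y,\xi,\zeta)\mapsto z$ by
\[ z_X=\xi,\qquad z_Z=\zeta,\qquad z_{Y_j}=y_j-y_{j-1},\qquad z_{E_\sigma}=y_0-\sum_ka^\sigma_ky_{2k}. \]
It is injective because $a^0=0$. The reaction vectors of \eqref{e.net}, in the order listed, are the images of
\begin{gather*}
(0,0,1),\quad(0,-1,1),\quad(0,-1,-1),\quad(\one,0,-1),\\
(-e_0,0,0),\quad(-e_j,0,0)\ \ (1\le j<N),\quad(-e_N,\kappa,0).
\end{gather*}
These vectors span $\mathbb R^{N+3}$, so $(y,\xi,\zeta)$ are coordinates on $\cS$. Giving weight $\kappa/2$ to the second and third reactions and weight $1$ to all the others yields a positive flux. Thus AS holds.

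The complete list of the projections $P_\ell$, arranged by reactant, is as follows.
\begin{itemize}
\item $E_\sigma$: write $\sigma$.
\item $Y_j$: copy $j$. For $j=N$, the quantity $\kappa(y_N-y_{N-1})$ is also added to $\xi$.
\item $X$: $(\xi,\zeta)\mapsto(0,\zeta+\xi)$, or $(\xi,\zeta)\mapsto(0,\zeta-\xi)$.
\item $Z$: $(\xi,\zeta)\mapsto(\xi-\zeta,0)$, or $(y,\zeta)\mapsto(y+\zeta\one,0)$.
\end{itemize}

Suppose that $\kappa G(\one)\le1$, and consider the norm $|\xi|+|\zeta|+\kappa G(y)$. Writes and copies do not increase it, by \eqref{e.bell}. The next three maps do not increase $|\xi|+|\zeta|$. The last map does not increase the norm, because $\kappa G(y+\zeta\one)\le\kappa G(y)+|\zeta|$. Hence $\Pi$ is bounded.

Suppose that $\kappa G(\one)>1$. Choose a sequence of moves from $\one$ with total variation $\Delta>1/\kappa$, extended if necessary so that it ends at $y=0$. Start at $(0,0,1)$ and apply the last projection to reach $(\one,0,0)$. Now perform the moves. After each copy into cell $N$, apply the projection for $X$ that adds $|\xi|$ to $\zeta$. The final point is $(0,0,\kappa\Delta)$, so the resulting element of $\Pi$ has the eigenvalue $\kappa\Delta>1$. Lemma \ref{lem.reg} completes the proof. \hfill$\blacksquare$

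\paragraph*{Proof of Proposition \ref{p.rec}}
Let $b\ge20\mu$ be an integer, to be fixed in Step 2. Constants in $O(\cdot)$ depend on the machine but not on $b$.

\emph{Step 1: a telescoping sum.} Encode a queue $d_0d_1\cdots d_l$ by $f=\sum_id_ib^{-i}$ and $w=b^{-l}$. Then
\[ 0\le f\le\mu,\qquad0\le f-d_0\le\mu/b,\qquad0<w\le1. \]
Let the word appended by $\tau=(q,d)$ have length $n_\tau\ge1$ and code $f_\tau\in[0,\mu]$. Executing $\tau$ gives
\[ f'=b(f-d)+f_\tau w,\qquad w'=b^{1-n_\tau}w. \]
Let $\chi$ be the indicator vector of the state, and put $u=(\chi,f,w,fw,w^2)\in\mathbb Q^p$. Thus $\|u\|_\infty\le\mu$. Since $1=\one^T\chi$, the update of all the coordinates is linear: $u'=B_\tau u$, where $B_\tau$ is a rational matrix with entries $O(b)$.

Set $m_\tau=1$ if $\tau$ is marked and $m_\tau=0$ otherwise. For every instruction $\tau=(q,d)$ define
\[ \psi_\tau u=f^2-\big(f-d+f_\tau w/b\big)^2-(1-\chi_q)+m_\tau/4. \]
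The terms in $f^2$ cancel, so this defines a rational row vector $\psi_\tau$ with entries $O(1)$.

Let $u_k$, $f_k$ and $\tau_k$ be the vector, the code and the executed instruction at time $k\ge0$. Then
\[ \psi_{\tau_k}u_k=f_k^2-b^{-2}f_{k+1}^2+m_{\tau_k}/4\ \ge\ f_k^2-1/400. \]
An instruction with the wrong state has $\psi_\tau u_k\le f_k^2-3/4$. For one with the wrong letter, the squared expression has modulus at least $1-2\mu/b\ge0.9$, so $\psi_\tau u_k\le f_k^2-0.56$. Therefore
\begin{equation}\label{e.margin} \psi_{\tau_k}u_k\ge\psi_\tau u_k+1/2\qquad(\tau\ne\tau_k). \end{equation}
Moreover, by telescoping,
\begin{equation}\label{e.tel} \Psi:=\sum_{k\ge0}b^{-2k}\psi_{\tau_k}u_k=f_0^2+\frac14\sum_{k\ge0}b^{-2k}m_{\tau_k}. \end{equation}

\emph{Step 2: nonnegative coefficients.} Let $T=p+2$. Let $\omega\in\mathbb Q^{T-1}$ be proportional to $(4^{-1},\dots,4^{-(T-1)})$, with $\omega^T\one=1$. Choose a rational matrix $U$ whose $p$ columns form a basis of $\omega^\perp$, and let $L$ satisfy $LU=I$ and $L\one=0$. These matrices do not depend on $b$. Using the induced $\ell_\infty$-norm, put
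\begin{gather*}
K=1+2\mu\max_{\tau,\tau'}\|U(B_\tau-B_{\tau'})\|_\infty=O(b),\qquad\theta=4^Tb^{-2},\\
M_\tau=\tfrac1{10}\one\omega^T+\theta\,(UB_\tau+K\one\psi_\tau)L.
\end{gather*}
The second term of $M_\tau$ is $O(1/b)$. We can therefore find, by trial, a value of $b$ for which every $M_\tau$ has nonnegative entries and $\|\theta Uu_0\|_\infty\le0.01$. Fix this $b$. All row sums of $M_\tau$ equal $1/10$. Define
\[ z_0=0.54\,\one+\theta Uu_0,\qquad z_{k+1}=\tfrac12\one+\max_\tau M_\tau z_k. \]

We claim that $z_k=c_k\one+\theta^{k+1}Uu_k$, where $c_0=0.54$ and
\begin{equation}\label{e.c} c_{k+1}=\tfrac12+\tfrac1{10}c_k+K\theta^{k+2}\psi_{\tau_k}u_k. \end{equation}
Indeed, if $z_k$ has this form, then
\[ M_\tau z_k=\tfrac1{10}c_k\one+\theta^{k+2}\big(UB_\tau u_k+K(\psi_\tau u_k)\one\big). \]
By \eqref{e.margin} and the choice of $K$, every entry is largest at $\tau=\tau_k$. This proves the claim. In particular $\omega^Tz_k=c_k$.

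The entries of $z_0$ lie in $[0.53,0.55]$, so those of $z_1$ are at least $0.553$. The iteration preserves order and preserves the upper bound $0.6$. Hence
\begin{equation}\label{e.mono} 0.53\,\one\le z_0\le z_1\le z_2\le\dots\le0.6\,\one. \end{equation}

\emph{Step 3: a scalar recurrence.} Put $g_t=4^t$ for $t\le0$. For $t\ge1$, let $g_t$ be the largest of the numbers
\begin{equation}\label{e.opt}
g_{t-T},\qquad z_0(l)\,g_{t-l},\qquad\tfrac12g_{t-l}+\sum_{l'=1}^{T-1}(M_\tau)_{ll'}\,g_{t-l-T+l'},
\end{equation}
where $1\le l\le T-1$ and $\tau$ ranges over the instructions. In each expression the lags lie between $1$ and $2T-2$, and the coefficients are nonnegative with sum at most one. So $h_t=4^{-t}g_t$ satisfies a recurrence \eqref{e.rec} with $|a^\sigma|\le1/4$. Adjoining $a^0=0$ does not affect the maximum.

Write $t=kT+i$ with $k\ge0$ and $1\le i\le T$. We show by induction on $t$ that
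\[ g_t=z_k(i)\ \text{ if }i<T,\qquad g_t=1\ \text{ if }i=T. \]
By the induction hypothesis and \eqref{e.mono}, all earlier terms are at most $1$. Those whose index is not a multiple of $T$ are at most $0.6$. If $l\ne i$, then $t-l$ is not a multiple of $T$. The second and third expressions in \eqref{e.opt} are then at most $0.36$ and $0.4$, which is less than the claimed value. There are three cases.
\begin{itemize}
\item If $i=T$, the only remaining candidate is $g_{kT}=1$.
\item If $i<T$ and $k=0$, the first expression is at most $1/4$. With $l=i$, the second equals $z_0(i)$ and the third is at most $1/2+1/40<0.53$. So $g_t=z_0(i)$.
\item If $i<T$ and $k\ge1$, the first expression equals $z_{k-1}(i)$. With $l=i$, the second equals $z_0(i)$ and the maximum of the third over $\tau$ equals $z_k(i)$. By \eqref{e.mono}, $g_t=z_k(i)$.
\end{itemize}

\emph{Step 4: the threshold.} Let $\Lambda=4^{-T}$ and $C=\sum_{k\ge0}\Lambda^kc_k$. Step 3 and $\omega^Tz_k=c_k$ give
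\[ H=\frac{\Lambda}{1-\Lambda}+C\sum_{i=1}^{T-1}4^{-i}. \]
Multiply \eqref{e.c} by $\Lambda^{k+1}$ and sum over $k$. Since $\Lambda\theta=b^{-2}$, we obtain
\[ \Big(1-\frac\Lambda{10}\Big)C=0.54+\frac{\Lambda}{2(1-\Lambda)}+K\Lambda\theta^2\,\Psi. \]
Thus $H$ is an affine function of $\Psi$ with computable positive rational coefficients. Let $H_0$ be its value at $\Psi=f_0^2$. By \eqref{e.tel}, $H=H_0$ if no marked instruction is executed, and $H>H_0$ otherwise. \hfill$\blacksquare$

\end{document}
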